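\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\A{{\mathcal A}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Ri{{\mathcal R}}
\def\N{{\mathcal N}}
\def\G{{\mathcal G}}
\def\J{{\mathcal J}}
\def\E{{\mathcal E}}
\def\F{{\mathbf F}}
\def\cp{{\mathfrak c}}
\def\dd{{\mathsf d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Tr{\operatorname{Tr}}
\def\dist{\operatorname{dist}}

\title{On the completeness of the eigenfunctions of the Bloch-Torrey operator in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bloch-Torrey operator $-\Delta+igx_1$ in the presence of a bounded smooth obstacle, with a Dirichlet, Neumann, Robin or transmission condition. This operator is not sectorial, its resolvent is not compact, and without the obstacle its spectrum is empty. In two dimensions we prove that its generalized eigenfunctions are complete, for every obstacle bounded by a smooth Jordan curve and every $g\neq0$. In every dimension $n\ge2$ and for every smooth obstacle we prove an exact trace formula, which shows that there are infinitely many eigenvalues for every $g\ne0$. For these domains this settles two conjectures arising in diffusion nuclear magnetic resonance.
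\end{abstract}

{\bf Keywords}: Bloch-Torrey equation, exterior domain, completeness, trace formula, non-selfadjoint operator

{\bf AMS}: 35P10, 47A10, 47B28

\section{Introduction}

The magnetization of spins diffusing in a constant field gradient evolves under the Bloch-Torrey operator
\[
-\Delta+igx_1,\qquad g\in\R\setminus\{0\}.
\]
Its realization $\A_0$ in the whole space has no spectrum. Grebenkov and Helffer \cite{GH} conjectured, on the basis of quasimodes and numerical computations, that a boundary creates eigenvalues even when the domain is unbounded. Their basic example was the exterior of a disk. Moutal, Demberg, Grebenkov and Kuder \cite{MDGK} then conjectured that the eigenmodes of such domains are complete.

Let $\Omega_-\subset\R^n$, $n\geq2$, be a nonempty bounded open set with $C^\infty$ boundary $\Gamma$, and let $\Omega_+=\R^n\setminus\overline\Omega_-$. The normal $\nu$ points out of $\Omega_-$. We write $u_\pm$ for the traces of $u$ from $\Omega_\pm$, and $[u]=u_+-u_-$. Given $\kappa\ge0$, we consider the four realizations $\A^\#$ of \cite{GH}:
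\begin{itemize}
\item Dirichlet ($\#=D$), in $L^2_\#=L^2(\Omega_+)$: $u_+=0$;
\item Neumann ($\#=N$), in $L^2_\#=L^2(\Omega_+)$: $\partial_\nu u_+=0$;
\item Robin ($\#=R$), in $L^2_\#=L^2(\Omega_+)$: $\partial_\nu u_+=\kappa u_+$;
\item transmission ($\#=T$), in $L^2_\#=L^2(\R^n)$: $\partial_\nu u_+=\partial_\nu u_-=\kappa[u]$.
\end{itemize}
Our main result requires no largeness of $g$, and no convexity, symmetry or analyticity of the obstacle.

\begin{theorem}\label{th:main}
Let $n=2$ and let $\Gamma$ be connected. For every $g\neq0$, $\kappa\geq0$ and $\#\in\{D,N,R,T\}$, the generalized eigenfunctions of $\A^\#$ span a dense subspace of $L^2_\#$.
\end{theorem}

For the existence of eigenvalues, neither the dimension nor the number of components matters.

\begin{theorem}\label{th:trace}
Let $n\geq2$, $g\ne0$, $\kappa\ge0$ and $\#\in\{D,N,R,T\}$. The spectrum of $\A^\#$ consists of infinitely many isolated eigenvalues $\lambda_j$, which we repeat according to their finite algebraic multiplicities. For every $t>0$,
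\begin{equation}\label{trace}
\sum_je^{-t\lambda_j}=\Tr\bigl(e^{-t\A^\#}-e^{-t\A_0}\bigr),
\end{equation}
where the series converges absolutely and $e^{-t\A^\#}$ is extended by zero to $L^2(\R^n)$. As $t\to0$, both sides are equivalent to $-|\Omega_-|(4\pi t)^{-n/2}$ if $\#\neq T$, and to $\frac12|\Gamma|(4\pi t)^{-(n-1)/2}$ if $\#=T$.
\end{theorem}

The classical way to prove completeness is to apply the Phragm\'en-Lindel\"of principle to $(\A^\#-\lambda)^{-1}f$ when this function is entire. Here accretivity controls only a half-plane, whereas our a priori bound is of order $9/2$. We therefore need estimates inside the sector $|\arg\lambda|<\pi/3$, where the free Green function is exponentially large.

These are obtained in three steps. First, we diagonalize the large part of the Green function by means of a two-matrix integral. About $|\lambda|^{3/2}/\log|\lambda|$ of its modes are large on $\Gamma$. Second, we show that these modes span, up to a small error, a space of harmonic polynomials with weight $e^{\beta z}$, where $\beta\approx-i\sqrt\lambda$. Third, we freeze the amplitude of the modes and continue the boundary problem analytically to a point near the negative axis. There $\beta$ is real and the problem is coercive. Cartan's lemma carries a lower bound for its determinant back to most of the sector.

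Sec.~\ref{sec:def} fixes the definitions and Sec.~\ref{sec:former} reviews earlier work. Theorem~\ref{th:trace} is proved in Sec.~\ref{sec:sg}. Sec.~\ref{sec:prelim} reduces the planar problem to the boundary and introduces the modes, which are analyzed in Sec.~\ref{sec:modes}. Sec.~\ref{sec:res} contains the resolvent estimate and Sec.~\ref{sec:proof} the proof of Theorem~\ref{th:main}. Sec.~\ref{sec:NMR} gives a consequence for the decay of the magnetization. The diagonalization is carried out in the Appendix.

\section{Definition of the realizations}\label{sec:def}

A dilation and a reflection reduce everything to $g=1$, with a new obstacle and a new $\kappa$. We write $\A=\A^\#$. If $\#\ne T$ we extend functions by zero to $\Omega_-$, and if $\#\in\{D,N\}$ we put $\kappa=0$. Then $\A$ is associated with the form
\[
\int_{\R^n\setminus\Gamma}|\nabla u|^2+i\int x_1|u|^2+\kappa\int_\Gamma|[u]|^2 ,
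\]
defined for $u\in L^2_\#\cap H^1(\R^n\setminus\Gamma)$ with $|x_1|^{1/2}u\in L^2$, and with $u_+=0$ if $\#=D$; see \cite[Sec.~2]{GH} and \cite{AH}. The operator $\A$ is maximal accretive and $\A^*$ is its complex conjugate. The elements of $D(\A)$ are locally $H^2$ up to $\Gamma$ on each side, and those with compact support form a core.

Put $E(t)=e^{-t\A}$ and $E_0(t)=e^{-t\A_0}$. The kernel of $E_0(t)$ is
\begin{equation}\label{heat}
(4\pi t)^{-n/2}\exp\Bigl(-\frac{|x-y|^2}{4t}-\frac{it}2(x_1+y_1)-\frac{t^3}{12}\Bigr).
\end{equation}
Hence $G_0(\lambda)=(\A_0-\lambda)^{-1}$ is entire, and
\begin{equation}\label{free}
\|E_0(t)\|\le e^{-t^3/12},\qquad\|G_0(\lambda)\|\le C\exp\bigl(\tfrac43(\Re\lambda)_+^{3/2}\bigr).
\end{equation}
If $u\in D(\A)$ and $f=(\A-\lambda)u$, then in the sense of distributions on $\R^n$
\begin{equation}\label{layer}
(-\Delta+ix_1-\lambda)u=f+\phi,\qquad\langle\phi,v\rangle=\int_\Gamma\bigl([u]\,\partial_\nu v-[\partial_\nu u]\,v\bigr).
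\end{equation}
All pairings are bilinear. We fix $\rho_0\ge1$ with $\overline\Omega_-\subset B(0,\rho_0/8)$, and $\chi\in C_0^\infty(B(0,\rho_0))$ equal to $1$ near $\overline\Omega_-$.

\section{Former results}\label{sec:former}

\subsection{Completeness}
In a bounded domain, completeness follows from the theorems of Keldysh and Agmon \cite{Agm,GK}. In dimension one, the four realizations are treated by Grebenkov, Helffer and Henry \cite{GHH}. Completeness theorems for complex potentials in unbounded domains, such as \cite{AH,Tum}, concern operators with compact resolvent. For $n\geq2$ the resolvent of $\A$ is not compact \cite[Sec.~3.2]{GH}. To our knowledge, completeness was not known for any obstacle or any value of $g$.

\subsection{Existence of eigenvalues}
The closest work is that of Almog, Grebenkov and Helffer \cite{AGH}. They show that the exterior problem has no essential spectrum. Under a non-degeneracy assumption on $\Gamma$ they also find the left margin of the spectrum as $g\to\infty$, so that the spectrum is not empty for large $g$. Other semi-classical results concern perforated domains \cite{GMH} and individual eigenvalues in bounded domains \cite{AlHe,HKR}. None of these applies to an arbitrary fixed $g$. The idea of deducing the existence of spectrum from the short-time singularity of a trace comes from the theory of scattering resonances; see \cite{SZ} and the references there.

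\section{The semi-group. Proof of the trace formula}\label{sec:sg}

\subsection{Singular values}
For $\rho\geq\rho_0$, let $E_\rho(t)=e^{-t\A_\rho}$ and $E_{0,\rho}(t)$ be the semi-groups in $B(0,\rho)$, with and without the obstacle, with a Dirichlet condition on $|x|=\rho$.

\begin{lemma}
Fix $t_0>0$. For $0<t\le t_0$ and $\rho\ge\rho_0$,
\begin{gather}
\|(E-E_0)(t)-(E_\rho-E_{0,\rho})(t)\|\le Ce^{-c\rho^2/t},\label{DG}\\
s_j(E_\rho(t))+s_j(E_{0,\rho}(t))\le Ce^{-\rho^2/t}\quad\text{if }j\geq C(\rho^2/t)^n.\label{sv}
\end{gather}
\end{lemma}

\begin{proof}
For a bounded real Lipschitz function $\psi$, a trajectory $u$ of any of the four semi-groups satisfies the Davies-Gaffney energy inequality
\[
\|e^\psi u(t)\|^2+\int_0^t\|e^\psi\nabla u\|^2\le e^{4t\|\nabla\psi\|_\infty^2}\|e^\psi u(0)\|^2 .
\]
The imaginary potential does not contribute to it. Thus $u$ and $\nabla u$ are $O(e^{-c\rho^2/t})$ at distance $\rho/8$ from the support of $u(0)$. By a cutoff and Duhamel's formula, $E-E_\rho$ and $E_0-E_{0,\rho}$ have this size on data supported in $|x|\le\rho/2$. So do $E-E_0$ and $E_\rho-E_{0,\rho}$ on data supported in $|x|\geq\rho/2$. This proves \eqref{DG}.

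Let $S=(\A_\rho+\rho)^{-1}$. Since $|x_1|\le\rho$, the resolvent identity and Neumann bracketing give $s_j(S)\le C\rho^2j^{-2/n}$. Horn's inequality for products of singular values then gives $s_j(S^k)\le(C\rho^2j^{-2/n})^k$. Moreover $\|E_\rho(\tau)\|\le e^{\rho|\tau|}$ for $\Re\tau\geq0$, so Cauchy's inequality yields $\|(\A_\rho+\rho)^kE_\rho(t)\|\le k!\,t^{-k}e^{3\rho t}$. Taking $k=\lceil\rho^2/t\rceil$ gives \eqref{sv} for $E_\rho$. The same argument applies to $E_{0,\rho}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:trace}}
Fix $t$. By the lemma, $s_j(E-E_0)\le Ce^{-cj^{1/n}}$. By \eqref{free} and the Neumann series, $\|(1-zE_0)^{-1}\|\le\exp(C\log^{3/2}(2+|z|))$. Consider the perturbation determinant
\[
\mathcal D(z)=\det\bigl(1-z(E-E_0)(1-zE_0)^{-1}\bigr).
\]
For a trace class operator $S$, both $\det(1+S)$ and $\det(1+S)(1+S)^{-1}$ are bounded by $\prod_j(1+s_j(S))$ \cite[Ch.~V]{GK}. Therefore
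\begin{equation}\label{det}
|\mathcal D(z)|+\|\mathcal D(z)(1-zE)^{-1}\|\le\exp\bigl(C\log^{3(n+1)/2}(2+|z|)\bigr).
\end{equation}
The identity
\begin{equation}\label{resE}
(\A-\lambda)^{-1}=(1-e^{t\lambda}E(t))^{-1}\int_0^te^{\lambda s}E(s)\,ds
\end{equation}
shows that the resolvent is meromorphic in $\C$, with poles of finite rank. The zeros of $\mathcal D$ are the inverses of the nonzero eigenvalues of $E(t)$, with their algebraic multiplicities \cite[Ch.~IV]{GK}, that is, the numbers $e^{t\lambda_j}$. By \eqref{det}, $\mathcal D$ has order zero. Hence $\mathcal D(z)=\prod_j(1-ze^{-t\lambda_j})$, with absolute convergence, and computing $\mathcal D'(0)$ gives \eqref{trace}.

Now let $t\to0$ and take $\rho=\rho_0$ in \eqref{DG}. The operator there has norm $O(e^{-c/t})$, and its $j$-th singular value is $O(e^{-cj^{1/n}})$ for $j\geq Ct^{-n}$. Its trace is thus $O(t^\infty)$. By the Dyson series, removing the bounded potential changes $\Tr E_{\rho_0}$ and $\Tr E_{0,\rho_0}$ by $O(t^{1-n/2})$. For $\#\ne T$ the stated asymptotics is now Weyl's law.

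For $\#=T$, the form lies between the two-sided Neumann form and the two-sided Robin form with parameter $2\kappa$. For both of these, each side of $\Gamma$ contributes $\frac14|\Gamma|(4\pi t)^{-(n-1)/2}$ to the second heat coefficient \cite{BG}. In all cases the sum in \eqref{trace} is unbounded as $t\to0$, so it has infinitely many terms.\qed

\subsection{Two local estimates}

\begin{lemma}\label{lem:sector}
There is $\theta_0<\pi/2$ such that, for $|\lambda|$ large, $|\arg\lambda|\geq\theta_0$ and $u\in D(\A)$,
\[
\|u\|_{H^1(B(0,\rho_0)\setminus\Gamma)}\le C\|(\A-\lambda)u\|.
\]
\end{lemma}

\begin{proof}
Let $f=(\A-\lambda)u$ and $r=|\lambda|$, and let $Y$ be the left side. The case $\Re\lambda\le-1$ follows from accretivity, so assume $|\Im\lambda|\geq r/2$. Put
\[
\eta=\bigl(e^{-\epsilon\sqrt r(|x_1|-\rho_0)_+}-\eta_0\bigr)_+,\qquad\eta_0=e^{-\epsilon\sqrt r(r/4-\rho_0)} .
\]
On the support of $\eta$ we have $|x_1-\Im\lambda|\geq r/4$ and $|\nabla\eta|\le\epsilon\sqrt r(\eta+\eta_0)$. Test the equation with $\eta^2\bar u$. Its real and imaginary parts give
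\[
\|\eta\nabla u\|^2+r\|\eta u\|^2\le C\bigl(\|f\|^2+\|u\nabla\eta\|^2\bigr).
\]
For a small fixed $\epsilon$ we obtain $Y\le C\|f\|+e^{-cr^{3/2}}\|u\|$. On the other hand, $(1-\chi)u=G_0((1-\chi)f+[\Delta,\chi]u)$, so $\|u\|\le C(1+\|G_0\|)(\|f\|+Y)$. By \eqref{free}, the term $e^{-cr^{3/2}}\|u\|$ is absorbed if $\theta_0$ is close to $\pi/2$.
\end{proof}

\begin{lemma}\label{lem:time}
For $f\in L^2_\#$, the function $t\mapsto E(t)f\in L^2(B(0,\rho_0))$ extends holomorphically to $|\arg t|<\pi/3$, where it is bounded by $Ce^{C|t|^3}\|f\|$.
\end{lemma}

\begin{proof}
Truncate $x_1$ at height $\pm k$, so that the semi-group becomes holomorphic in $\Re t>0$. For a trajectory $u$ and $|\theta|\le\pi/3$, put $w(s)=e^{-s|x_1|}u(se^{i\theta})$. The derivative of the weight dominates the potential, so
\[
\tfrac12\tfrac d{ds}\|w\|^2\le-\tfrac12\|\nabla w\|^2+2s\|\nabla w\|\|w\|+s^2\|w\|^2\le3s^2\|w\|^2.
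\]
This gives the bound uniformly in $k$. The Trotter-Kato and Vitali theorems let us pass to the limit.
\end{proof}

\section{Completeness -- Preliminaries}\label{sec:prelim}

From now on $n=2$ and $\Gamma$ is a Jordan curve. A translation only shifts the spectrum. We choose the origin so that the conformal map $\Phi:\Omega_+\to\{|w|>1\}$ satisfies
\begin{equation}\label{centre}
\cp\,\Phi(z)=z+O(1/z),\qquad\cp>0 .
\end{equation}

Fix a closed disk $\mathcal K\subset\{0<\arg\lambda<\pi/3\}$ and an annular sector
\[
\mathcal S=\{c_0<|\lambda|<1/c_0,\ c_0<\arg\lambda<5\pi/4\}\supset\mathcal K .
\]
Until the end of Sec.~\ref{sec:res}, $r$ is a large parameter, $\lambda\in r\mathcal S$, and $m$ is an integer. We set
\[
m\asymp r^{3/2}/\log r,\qquad M=5m,\qquad R=r/\log^2r,\qquad\varrho=r^{4/5}.
\]
Here $\asymp$ means comparability up to fixed constants. All estimates are uniform in $\lambda$ and $m$. We write
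\[
a\lesssim b\quad\text{if}\quad a\le e^{o(r^{3/2})}\,b .
\]
Note that $\sqrt rR=o(m)$, $C^m\lesssim1$ and $(r/R)^m\lesssim1$, whereas $r^m\geq e^{cr^{3/2}}$.

\subsection{The Riemann function}
We use the complex methods of Vekua \cite{Vek}. A \emph{solution} is a function $v$ with $(-\Delta+ix_1-\lambda)v=0$. We regard $z=x_1+ix_2$ and $\zeta=x_1-ix_2$ as independent complex variables. The Riemann function is
\[
\Ri(z,\zeta;z',\zeta')=\frac1{2\pi i}\oint e^{\Theta(t)}\frac{dt}t,\qquad
\Theta=\lambda t-\frac{t^3}{12}-\frac{it}2(x_1+x_1')-\frac{(z-z')(\zeta-\zeta')}{4t}.
\]
By \eqref{heat} it is an entire solution. It equals $1$ if $z=z'$ or $\zeta=\zeta'$. Suppose that $\lambda$ and all variables are $O(r)$, and put $q=|z-z'||\zeta-\zeta'|$. Integrating over $|t|=\max(1/r,\sqrt{q/r})$ gives
\begin{equation}\label{Rbound}
|\Ri|\le Ce^{C\sqrt{rq}}.
\end{equation}
For a solution $v$, the form $\sigma=\Ri\,\partial_zv\,dz+v\,\partial_\zeta\Ri\,d\zeta$ is closed. It equals $dv$ on the line $\zeta=\zeta'$ and vanishes on the line $z=z'$. This gives Riemann's formula
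\begin{equation}\label{Riemann}
v(z',\zeta')=v(A)+\int_A^{A'}\sigma,\qquad A\in\{\zeta=\zeta'\},\quad A'\in\{z=z'\}.
\end{equation}
With a real path, it extends a solution from a real disk to a bidisk. With a path on the diagonal, it solves the Cauchy problem with holomorphic data
\[
v^{\rm e}(x)=v(x,x),\qquad v^{\rm o}(x)=(\partial_z-\partial_\zeta)v(x,x).
\]
At radius $O(R)$, each operation costs a factor $e^{C\sqrt rR}\lesssim1$. We write $|v|_R$ for the supremum on the bidisk $|z|,|\zeta|\le R$.

\subsection{Reduction to the boundary}
Let $\widehat G_0(\lambda)$ be the free resolvent with $x_1$ truncated at height $\pm4R$. For $\lambda\in r\mathcal S$, the truncated form is bounded and coercive for $\|\nabla u\|^2+r\|u\|^2$. The corresponding trace space is $X=H^{1/2}(\Gamma)$, with
\[
\|\psi\|_X^2=\|\psi\|_{H^{1/2}}^2+r^{1/2}\|\psi\|_{L^2}^2 .
\]
Let $\N_\pm:w_\pm\mapsto\mp\partial_\nu w_\pm$ be the Dirichlet-to-Neumann maps of the truncated equation. They are holomorphic isomorphisms $X\to X'$, uniformly bounded together with their inverses.

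On solutions defined near $\overline\Omega_-$, the distribution $\phi$ in \eqref{layer} acts as
\begin{equation}\label{varphi}
\varphi=\N_-[u]-[\partial_\nu u]\in X'.
\end{equation}
The kernel $\mathcal P(x,y)$ of $G_0-\widehat G_0$ is a solution in each variable on $B(0,4R)$. So is $v_f=(G_0-\widehat G_0)f$.

\begin{lemma}\label{lem:B}
There is a holomorphic, uniformly bounded family $B(\lambda):X\to X'$, $\lambda\in r\mathcal S$, such that for all $u\in D(\A)$ and $f=(\A-\lambda)u$,
\begin{equation}\label{bdry}
\varphi=\varphi_0-B(v_f+\mathcal P\varphi),\qquad\|\varphi_0\|_{X'}\le r^C\|f\|.
\end{equation}
If $\lambda=-r+o(r)$, then $|\langle B\psi,\bar\psi\rangle|\geq c\|\psi\|_X^2$.
\end{lemma}

\begin{proof}
We have $u=G_0(f+\phi)=\widehat G_0f+w+v$, with $w=\widehat G_0\phi$ and $v=v_f+\mathcal P\varphi$. The function $w$ has the same jumps as $u$, so $\varphi=(\N_++\N_-)w_+$. In what follows we omit terms of size $r^C\|f\|$.

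For $\#=D$ we have $w_+=-v$, and we take $B=\N_++\N_-$. Otherwise $\partial_\nu u_+=\mathsf ku_+$, where $\mathsf k=\kappa$ for $\#\in\{N,R\}$ and $\mathsf k=\kappa(1+\kappa\N_-^{-1})^{-1}$ for $\#=T$. This condition reads $\N_-v-\N_+w_+=\mathsf k(v+w_+)$, and we take
\[
B=-(\N_++\N_-)(\N_++\mathsf k)^{-1}(\N_--\mathsf k).
\]
Here $\|\mathsf k\|_{X\to X'}=O(r^{-1/2})$. If $\lambda=-r+o(r)$, then $\N_\pm=\N_\pm^0+o(1)$, where $\N^0_\pm$ are the positive maps of $-\Delta+r$. Up to $o(1)$, $B$ is then $\N_+^0+\N_-^0$ or $-\N_-^0-\N_-^0(\N_+^0)^{-1}\N_-^0$. Both are definite.
\end{proof}

\subsection{The large part of the Green function}
Define
\[
P(x,x')=\int_{2\sqrt\lambda+e^{-i\pi/6}\R}e^{\Theta(t)}\frac{dt}{4\pi t},\qquad\alpha=\lambda^{-3/4}e^{\frac43\lambda^{3/2}}.
\]
We claim that
\begin{equation}\label{PP}
|\mathcal P-P|_R\lesssim1\qquad(\lambda\in r\mathcal K),
\end{equation}
the supremum being taken in both variables. Indeed, $G_0-P$ is the same integral from $0$ to $e^{2\pi i/3}\infty$. Follow the segment $[0,R/\sqrt r]$, then a circular arc, then the ray $\arg t=2\pi/3$. On this ray $\Re(\lambda t)\le-|\lambda t|/2$ and $t^3>0$. Thus $G_0-P$ has norm at most $e^{C\sqrt rR}$ on $L^2(B(0,4R))$, and so does $\mathcal P-P$. Interior estimates and \eqref{Riemann} give \eqref{PP}.

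The modes are indexed by $p=(j,+)$ with $0\le j\le J$ and $p=(j,-)$ with $1\le j\le J+1$. We put $|p|=j$. The next statement is proved in the Appendix.

\begin{proposition}\label{prop:fact}
Let $J=\lfloor\epsilon_1r^{3/2}\rfloor$, with $\epsilon_1>0$ small. There are numbers $\Lambda_p\ne0$ and zero-free entire functions $\omega_p$ with $\omega_p(0)=1$, all holomorphic in $\lambda\in r\mathcal S$, with the following properties.
\begin{enumerate}[(i)]
\item On $|x|\le R$ we have $|\omega_p'/\omega_p|\le C\sqrt r$, and $\omega_p/\omega_q=1+o(1)$ if $\bigl||p|-|q|\bigr|\le1$. The function $\omega=\omega_{(m,+)}$ satisfies
\[
\log\omega(x)=\beta x+O(r^{-1/2}|x|^2),\qquad\beta=-i\sqrt\lambda\,(1+o(1)).
\]
\item $|\Lambda_{(0,+)}|\asymp|\alpha|$, $|\Lambda_{(j+1,\pm)}/\Lambda_{(j,\pm)}|\asymp r^{-2}$ and $|\Lambda_{(j,-)}/\Lambda_{(j,+)}|\asymp r^{3/2}/j$.
\item Let $e_p$ be the solution with Cauchy data $(2x^j\omega_p,0)$ if $p=(j,+)$, and $(0,2jx^{j-1}\omega_p)$ if $p=(j,-)$. Then
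\[
\Bigl|P-\sum_p\Lambda_p\,e_p\otimes e_p\Bigr|_R\le|\alpha|e^{-cr^{3/2}}.
\]
\end{enumerate}
\end{proposition}

\subsection{Expansions}

\begin{lemma}\label{lem:exp}
Let $w_l,\dots,w_N$ be holomorphic and zero-free on $|x|\le R'$, with $|w_j/w_{j+1}|\le2$. If $F$ is holomorphic and $|F|\le|x^lw_l|$ there, then
\[
F=\sum_{l\le j<N}c_jx^jw_j+x^Nw_Nh,\qquad|c_j|\le(4/R')^{j-l},\quad|h|\le(4/R')^{N-l}.
\]
\end{lemma}

\begin{proof}
Start from $h_l=F/(x^lw_l)$. Put $c_j=h_j(0)$ and $h_{j+1}=(h_j-c_j)w_j/(xw_{j+1})$, and use the maximum principle.
\end{proof}

Applied to the two Cauchy data of a solution $v$, the lemma gives, for $N\le M$,
\begin{equation}\label{expand}
v=\sum_{|p|\le N}c_p(v)e_p+t_N,\qquad|c_p(v)|\lesssim r^{-|p|}|v|_R,\quad|t_N|\lesssim r^{-N}|v|_R .
\end{equation}
The last bound holds on any fixed bidisk. Put
\[
V=\operatorname{span}\{e_q:|q|<m\},\qquad W=\operatorname{span}\{e_p:|p|\le M\}.
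\]
For $v\in W$ we have, on any fixed bidisk,
\begin{equation}\label{crude}
\sup|v|\lesssim\max_p|c_p(v)|\lesssim\|v\|_X .
\end{equation}
The first inequality is clear. For the second, let $\max|c_p|=1$. Lemma~\ref{lem:exp} with $R'=1$ shows that $\sup|v|\gtrsim1$ on the bidisk of radius $2$. A real disk relatively compact in $\Omega_-$ is not pluripolar in $\C^2$. By the two-constants theorem and the first inequality, $\sup|v|\gtrsim1$ on such a disk. Finally, this supremum is at most $r^C\|v\|_X$.

We may therefore regard $V$ and $W$ as subspaces of $X$.

\section{The modes on the boundary}\label{sec:modes}

Put $\dd_k=k^{1/2}\cp^k$. This section proves the following.

\begin{proposition}\label{prop:V}
For $\lambda\in r\mathcal S$:
\begin{enumerate}[(a)]
\item For $m\le|p|\le M$ there is $\pi_p\in e_p+V$ with $\|\pi_p\|_X\le C\dd_m(C\varrho)^{|p|-m}$ and $|c_q(\pi_p)|\le(C\varrho)^{|p|-|q|}$ for $|q|<m$.
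\item For $v\in V$ and $|q|<m$, $|c_q(v)|\le C\dd_m^{-1}(C\varrho)^{m-1-|q|}\|v\|_X$.
\item The logarithm of the volume spanned in $X$ by $(e_q)_{|q|<m}$ is a harmonic function of $\lambda$, up to $O(m)$.
\item At some $\lambda_*=-r+o(r)$, we have $\dist_X(\bar v,V)=o(1)\|v\|_X$ for all $v\in V$.
\end{enumerate}
\end{proposition}

The volume is the square root of the Gram determinant. We first replace solutions by harmonic functions, and then prove (a)--(d) for the latter.

\subsection{From solutions to harmonic functions}
To an entire solution $v$ we attach the pair
\begin{equation}\label{FF}
F(x),\ \widetilde F(x)=\frac12v^{\rm e}(x)\pm\frac12\int_0^x\Ri(t,t;x,x)\,v^{\rm o}(t)\,dt,
\end{equation}
and the boundary function $\G v=(F(z)+\widetilde F(\bar z))|_\Gamma$. The Volterra operator in \eqref{FF} raises the order of vanishing at $0$ by one. It can be inverted by differentiation and Gronwall's lemma, at a cost $e^{C\sqrt rR}$ on $|x|\le R$. So every entire pair with $F(0)=\widetilde F(0)$ comes from a unique solution.

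Let $L=\lfloor m/2\rfloor$, and let $\mathcal H_L\subset X$ be the space of harmonic polynomials of degree at most $L$.

\begin{lemma}\label{lem:G}
For $v\in W$, $\dist_X(\G v-v,\mathcal H_L)=o(1)\|v\|_X$.
\end{lemma}

\begin{proof}
Let $\|v\|_X=1$. For $G$ holomorphic in $\Omega_-$, let $\delta_s(G,l)$ be its distance in $H^s(\Gamma)$ to the polynomials in $z$ of degree at most $l$. As $\Gamma$ is smooth, the Cauchy integral $\mathcal C$ is bounded on $H^s(\Gamma)$, and $\|G\|_{H^s}^2\asymp\sum(1+j)^{2s}|G_j|^2$, where $G_j$ are the Faber coefficients of $G$. Hence
\begin{equation}\label{Jackson}
\delta_{1/2}(G,l)\le C\delta_{-1/2}(G',l-1),\qquad\delta_{-1/2}(G,l)\le Cl^{-1}\delta_{1/2}(G,l).
\end{equation}
For $l=L$, the corresponding distance in $X$ is at most $C\delta_{1/2}(G,L)$.

Let $\sigma_\xi$ be the form $\sigma$ with $z'=\zeta'=\xi$. For $z\in\overline\Omega_-$ put
\[
F_k(z)=\partial_\xi^k\Bigl(\tfrac12\Ri(0,0;\xi,\xi)v(0)+\int_{(0,0)}^{(z,\bar z)}\sigma_\xi\Bigr)\Big|_{\xi=z}.
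\]
The function $\Ri(\cdot,\cdot\,;\xi,\xi)$ is symmetric. On the diagonal, therefore, $\sigma_\xi=\frac12d(\Ri v^{\rm e})+\frac12\Ri v^{\rm o}dt$. Also $\sigma_z$ vanishes between $(z,z)$ and $(z,\bar z)$. It follows that $F_0=F$. Differentiating the definition,
\[
dF_k=F_{k+1}\,dz+\Ri_k\,\partial_zv\,dz+v\,\partial_\zeta\Ri_k\,d\bar z,\qquad
\Ri_k=\partial_\xi^k\Ri(z,\zeta;\xi,\xi)|_{\xi=z}.
\]
Here $\Ri_0=1$. For $1\le k\le L$, \eqref{Rbound} and Cauchy's inequality on $|\xi-z|=k/r$ give $|\Ri_k|\le(Cr)^k$ on fixed bidisks. The bound on $\N_-$ gives $\|\partial_zv\|_{H^{-1/2}(\Gamma)}\le Cr^{1/4}$.

Put $D_k=\delta_{1/2}(\mathcal CF_k,L-k)$. Since $(\mathcal CF_k)'=\mathcal C(dF_k/dz)$, \eqref{Jackson} yields
\[
D_k\le CL^{-1}D_{k+1}+(Cr)^kr^{1/4},\qquad1\le k\le L/2 .
\]
For $k=\lfloor L/2\rfloor$, Cauchy's inequality on $|\xi-z|=R$ and \eqref{crude} give $D_k\lesssim(k/R)^k$. As $r/L\to0$, iteration gives $D_1\le Cr^{5/4}$.

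Let $H=H_1(z)+H_2(\bar z)$ be the harmonic function in $\Omega_-$ with the same trace as $v$. Then $\|v-H\|_{H^2(\Omega_-)}\le Cr\|v\|_{L^2(\Omega_-)}\le Cr^{1/2}$, and
\[
(F-H_1)'=\mathcal CF_1+\mathcal C\,\partial_z(v-H).
\]
By \eqref{Jackson}, $\delta_{1/2}(F-H_1,L)\le Cr^{5/4}/L=o(1)$. The reflection $x_2\mapsto-x_2$ gives the same bound for $\widetilde F-H_2$.
\end{proof}

We next correct the low-degree error. Write $H\in\mathcal H_L$ as $F(z)+\widetilde F(\bar z)$ with $F(0)=\widetilde F(0)$. The solution $v$ attached to this pair satisfies $|v|_R\lesssim r^L\|H\|_X$. Let $\mathcal LH\in V$ be its expansion \eqref{expand} with $N=m-1$. Then $\|\G\mathcal LH-H\|_X\lesssim r^{L-m}\|H\|_X$.

Let $\Pi$ be the orthogonal projection of $X$ onto $\mathcal H_L$; it does not depend on $\lambda$. Define $\J v=v+\mathcal L\Pi(v-\G v)$ on $W$. By Lemma~\ref{lem:G}, \eqref{expand} and \eqref{crude},
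\begin{equation}\label{J}
\|\G\J v-v\|_X=o(1)\|v\|_X,\qquad|c_q(\J v-v)|\lesssim r^{m/2-|q|}\|v\|_X .
\end{equation}
In particular $\J$ is an automorphism of $W$. It is holomorphic in $\lambda$, and $\J-1$ takes values in $V$.

\subsection{Weighted polynomials}
The zeros below are obtained by the usual discretization of an equilibrium measure in an external field, as in \cite{ST}.

\begin{lemma}\label{lem:poly}
Let $C\sqrt r\le k\le m$, with $C$ large.
\begin{enumerate}[(i)]
\item There is a monic polynomial $Q_k$ of degree $k$, with zeros on $\Gamma$, such that $|Q_k|\asymp\varrho^k$ on $|z|=\varrho$, and $|\omega Q_k|\le C\cp^k$ within distance $1/k$ of $\overline\Omega_-$.
\item If $\deg Q\le k$, then $\sup_{|z|=\varrho}|Q|\le C\varrho^k\dd_k^{-1}\|\omega Q\|_{H^{1/2}(\Gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fact}(i), we may replace $\omega$ by $e^{\beta z}$. On $\Omega_+$ put
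\[
\Psi_k=(\cp\Phi)^k\exp\bigl(-\beta(z-\cp\Phi)-\bar\beta\cp/\Phi\bigr).
\]
By \eqref{centre}, $\Psi_k=z^k\exp O(k\varrho^{-2}+|\beta|\varrho^{-1})=z^k(1+o(1))$ on $|z|=\varrho$. On $\Gamma$, with $\Phi=e^{i\theta}$,
\[
e^{\beta z}\Psi_k=\cp^ke^{i\vartheta},\qquad\vartheta=k\theta+2\cp\Im(\beta e^{i\theta}),\qquad\vartheta'\asymp k,\quad\vartheta''=O(k).
\]
The logarithmic potential $U$ of the measure $d\vartheta/2\pi$ equals $\log|\Psi_k|$ in $\Omega_+$ and $k\log\cp-\Re(\beta z)$ in $\Omega_-$. Indeed, this function has the right Laplacian and the right behavior at infinity.

Parametrize $\Gamma$ as $w(s)$, with $s=\vartheta/2\pi\in\R/k\mathbb Z$, and let $Q_k$ vanish at the integers $s$. If $w(s_0)$ is a point of $\Gamma$ nearest to $z$, then $|\partial_s^2\log|z-w(s)||\le C|s-s_0|^{-2}$. The errors of the midpoint rule on the unit cells away from $s_0$ are thus summable. On the remaining cells, the midpoint value exceeds the mean by at most $C$. So $\log|Q_k|\le U+C$ everywhere, and $\log|Q_k|=U+O(1)$ on $|z|=\varrho$. This proves (i).

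For (ii), let $|z|=\varrho$ and take $\vartheta$ for the index $k+1$. Cauchy's formula in $\Omega_+$ gives
\[
\frac{Q(z)}{\Psi_{k+1}(z)}=\frac{\cp^{-k-1}}{2\pi i}\int_\Gamma e^{\beta w}Q(w)\frac{e^{-i\vartheta}\,dw}{z-w}.
\]
One integration by parts and interpolation show that $e^{-i\vartheta}/(z-w)$ is $O(k^{-1/2}\varrho^{-1})$ in $H^{-1/2}(\Gamma)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:V}}

{\it Step 1: the pairs of the modes.} For $p=(j,\pm)$, the pair \eqref{FF} of $e_p$ has the form $\F_p=(F_p,\pm F_p)$, with $F_p=x^j+O(x^{j+1})$. We add the pair $\F_{(0,-)}=(1,-1)$, whose boundary function is zero.

For the sign $+$ we have $F_p=x^j\omega_p$. For the sign $-$, $j\geq m/2$ and $|x|\le R$,
\[
\frac{F_p(x)}{x^j\omega_p(x)}=\int_0^1jt^{j-1}\,\Ri(tx,tx;x,x)\frac{\omega_p(tx)}{\omega_p(x)}\,dt=1+O\Bigl(\frac{\sqrt rR}j\Bigr)=1+o(1).
\]
Consequently, on $|x|\le R$,
\begin{equation}\label{high}
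|F_p/\omega|\le C^{1+|p|-m}|x|^{|p|}\qquad(m\le|p|\le M).
\end{equation}
For $0\le l<m$ and each sign we also have
\begin{equation}\label{low}
\omega x^l=\sum_{j=l}^{m-1}c_{lj}F_{(j,\pm)}+\omega x^mh_l,\qquad|c_{lj}|\le C^{m-l}R^{l-j},\quad|h_l|\le(C/R)^{m-l}.
\end{equation}
This is Lemma~\ref{lem:exp}, except for the sign $-$ and $l<m/2$. In that case, first subtract $1$ if $l=0$. Then invert the Volterra operator, expand in the functions $x^{j-1}\omega_{(j,-)}$ by Lemma~\ref{lem:exp}, and apply the Volterra operator again. The extra cost is $e^{C\sqrt rR}\le2^{m-l}$.

\medskip
{\it Step 2: comparison with weighted polynomials.} Let $\E$ be the span of the $2m$ pairs $\F_q$ with $|q|<m$. Let $\E_0$ be the space of pairs $(\omega Q,\omega\widetilde Q)$ with $\deg Q,\deg\widetilde Q<m$. The norms $\|\cdot\|_{1/2}$ and $\|\cdot\|_X$ of a pair are taken on $\Gamma$ for the first component and on the conjugate curve for the second. Lemma~\ref{lem:poly} applies to both curves. Let $|\F|_\varrho$ be the quadratic mean of $\F/\omega$ on $|x|=\varrho$.

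We use two projections onto $\E_0$. The first, $\mathsf T$, truncates the Taylor series of $\F/\omega$. The second, $\mathsf I$, interpolates $\F/\omega$ at the zeros of $Q_m$. For the first component, Hermite's formula reads
\[
(F-\mathsf IF)(z)=\frac{\omega(z)Q_m(z)}{2\pi i}\int_{|x|=\varrho}\frac{F(x)\,dx}{\omega(x)Q_m(x)(x-z)} .
\]
Together with Lemma~\ref{lem:poly}, it shows that $\mathsf I$ is bounded for $|\cdot|_\varrho$ and that
\begin{equation}\label{P1}
\|\F-\mathsf I\F\|_X\le C\dd_m\varrho^{-m}|\F|_\varrho,\qquad|\mathsf I\F|_\varrho\le C\varrho^{m-1}\dd_m^{-1}\|\mathsf I\F\|_{1/2}.
\end{equation}
Here we used that a function holomorphic and bounded by $1$ within distance $1/m$ of $\Gamma$ is $O(m^{1/2})$ in $X$.

Let $\F=\sum c_q\F_q\in\E$. Applying \eqref{low} to each monomial of $\mathsf T\F$ gives
\[
|\F-\mathsf T\F|_\varrho\le C\frac\varrho R|\mathsf T\F|_\varrho,\qquad|c_q|\le C^{m-|q|}\varrho^{-|q|}|\mathsf T\F|_\varrho .
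\]
Thus $\mathsf I=(1+O(\varrho/R))\mathsf T$ on $\E$, and $\mathsf I:\E\to\E_0$ is bijective. Since $1-\mathsf I=(1-\mathsf I)(1-\mathsf T)$, \eqref{P1} yields
\begin{equation}\label{P2}
\|\F-\mathsf I\F\|_X\le\frac CR\|\mathsf I\F\|_{1/2},\quad|\F|_\varrho\le2|\mathsf I\F|_\varrho,\quad|c_q|\le C^{m-|q|}\varrho^{-|q|}|\mathsf I\F|_\varrho .
\end{equation}

\medskip
{\it Step 3: (a)--(d) with $\G v$ in place of the trace of $v$.} The map $(F,\widetilde F)\mapsto F(z)+\widetilde F(\bar z)$ is an isomorphism from holomorphic pairs modulo $(1,-1)$ onto $H^{1/2}(\Gamma)$. Hence (b) follows from \eqref{P1} and \eqref{P2}.

For (a), choose $\F\in\E$ with $\mathsf I\F=\mathsf I\F_p$. The pair $\F_p-\F$ defines an element $\pi_p^0\in e_p+V$. The required bounds on $\G\pi^0_p$ and $c_q(\pi_p^0)$ follow from \eqref{high}, \eqref{P1} and \eqref{P2}.

For (c), Lemma~\ref{lem:poly} shows that the $H^{1/2}$ distance from $\omega z^k$ to the span of the $\omega z^l$, $l<k$, is $\asymp\dd_k$ when $k\geq C\sqrt r$. For smaller $k$, it is within a factor $e^{C\sqrt r}$ of the distance for $\omega=1$. So the volume of the monomial basis of $\E_0$ is independent of $\lambda$, up to a factor $e^{O(m)}$. The map $\mathsf T$ is unipotent in the bases $\F_{(j,\pm)}$ and $(\omega x^j,\pm\omega x^j)$. By Step 2, the same statement therefore holds for the basis $(\F_q)$. Passing to the quotient by $(1,-1)$ changes the volume by another factor $e^{O(m)}$. So does passing from $H^{1/2}$ to $X$: the ratio of these norms is $O(r^{1/4})$, and it is bounded on a subspace of codimension $O(\sqrt r)$.

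For (d), the formula for $\beta$ and the intermediate value theorem give $\lambda_*=-r+o(r)$ at which $\beta$ is real. There $\overline{\omega(\bar z)}/\omega(z)=1+O(r^{-1/2})$ on fixed disks. So the boundary functions of $\E_0$ are stable under complex conjugation, up to a relative error $O(r^{-1/2})$ in $H^{1/2}$. By \eqref{P2} the same is true for $\G V$. In $X$ the relative error is $O(r^{-1/4})$.

\medskip
{\it Step 4: return to solutions.} By \eqref{J}, $\G\J$ is close to the identity, and it maps $V$ onto $\G V$. This transfers (d). It also transfers (c), because $\det\J|_V$ is holomorphic and zero-free. For (b), apply Step 3 to $\J v$. For (a), put $\pi_p=\J^{-1}\pi_p^0$. The changes in the coefficients are harmless by \eqref{J}, since $r^{m/2-|q|}\le r^{-3m/10}\varrho^{m-|q|}$.\qed

\section{The resolvent estimate}\label{sec:res}

\subsection{Freezing the amplitude}
Define $\mathsf E:\C^{2M+1}\to X$ by $\mathsf Ey=\sum_{|p|\le M}y_p\Lambda_p^{1/2}e_p$, and put $\mathbf M=1+\mathsf E^{T}B\mathsf E$.

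\begin{proposition}\label{prop:M}
For $\lambda\in r\mathcal K$ outside a set of area $o(r^2)$, there is an integer $m\asymp r^{3/2}/\log r$ such that $r^{2m}\lesssim|\alpha|\lesssim r^{2m}$ and $\|\mathbf M^{-1}\|\lesssim1$.
\end{proposition}

\begin{proof}
Put $a_m(\lambda)=\dd_m^2\Lambda_{(m,+)}(\lambda)$. Fix $m$, and fix $a\in\C$ with
\begin{equation}\label{window}
r^{-2}\log^4r\le|a|\le\log^{-4}r .
\end{equation}
For all $\lambda\in r\mathcal S$ put $\Lambda_p^a=a\Lambda_p/a_m$, and consider on $W$ the bilinear form
\[
\mathfrak n(v,v')=\sum_{|p|\le M}(\Lambda_p^a)^{-1}c_p(v)c_p(v')+\langle Bv,v'\rangle .
\]
When $a_m(\lambda)=a$, its matrix in the basis $\Lambda_p^{1/2}e_p$ is $\mathbf M$.

Proposition~\ref{prop:fact}(ii) gives, for $|q|<m\le|p|$,
\[
\dd_m^2|\Lambda_p^a|\le C|a|\log r\,(C/r^2)^{|p|-m},\qquad\dd_m^2|\Lambda_q^a|\geq|a|(r^2/C)^{m-|q|}.
\]
Write an element of $W$ as $w=v+\sum_{|p|\geq m}y_p(\Lambda_p^a)^{1/2}\pi_p$ with $v\in V$, and suppose $\|v\|_X^2+|y|^2=1$. Since $\varrho/r=r^{-1/5}$, Proposition~\ref{prop:V}(a),(b) and \eqref{window} give
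\begin{equation}\label{coord}
\|w-v\|_X=o(1),\qquad\sum_{|q|<m}\frac{|c_q(w)|^2}{|\Lambda_q^a|}=o(1),\qquad\frac{c_p(w)}{(\Lambda_p^a)^{1/2}}=y_p\quad(|p|\geq m).
\end{equation}
In the coordinates $(v,y)$, with an orthonormal basis of $V$, the matrix of $\mathfrak n$ is therefore
\[
\mathbf N=\begin{pmatrix}B|_{V\times V}&0\\0&1\end{pmatrix}+o(1).
\]
It is bounded on all of $r\mathcal S$. At $\lambda_*$ its inverse is bounded as well, by Proposition~\ref{prop:V}(d) and the coercivity in Lemma~\ref{lem:B}.

The determinant of $\mathfrak n$ in the basis $(e_p)$ is holomorphic in $\lambda$. To obtain $|\det\mathbf N|$, we multiply its modulus by $\prod_{|p|\geq m}|\Lambda_p^a|$ and divide by the square of the volume in Proposition~\ref{prop:V}(c). Hence there is a holomorphic function $\mathcal D_{m,a}$ on $r\mathcal S$ with
\[
\log|\mathcal D_{m,a}|=\log|\det\mathbf N|+O(m)\le Cm,\qquad\log|\mathcal D_{m,a}(\lambda_*)|\geq-Cm .
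\]
We apply Jensen's formula and Cartan's lemma \cite{Lev} on the fixed domain $\mathcal S$. They give $\log|\mathcal D_{m,a}|\geq-Cm\log\log r$ on $r\mathcal K$, outside $O(m)$ exceptional disks whose radii add up to at most $r/\log r$. Outside these disks, $\|\mathbf N^{-1}\|\le C^M/|\det\mathbf N|\lesssim1$. If in addition $a_m(\lambda)=a$, then $\|\mathbf M^{-1}\|\le4\|\mathbf N^{-1}\|$ by \eqref{coord}.

It remains to estimate the area of the excluded set. By Proposition~\ref{prop:fact}(ii),
\[
\log|a_m|=\tfrac43\Re\lambda^{3/2}-2m\log r+O(m),\qquad|a_{m+1}/a_m|\asymp r^{-2}.
\]
So if $\lambda\in r\mathcal K$ and $a=a_m(\lambda)$ satisfies \eqref{window}, then $m$ has the stated size and $r^{2m}\lesssim|\alpha|\lesssim r^{2m}$. Also $(\log a_m)'=2\sqrt\lambda(1+o(1))$ on the disk $r\mathcal K$. Thus $\log a_m$ is injective there and multiplies distances by a factor $\asymp\sqrt r$.

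If no $a_m(\lambda)$ satisfies \eqref{window}, then $|\log|a_m(\lambda)||\le C\log\log r$ for one of the $O(r^{3/2}/\log r)$ relevant $m$. Such points cover an area $O(r^2\log\log r/\log r)$.

For fixed $(m,a)$, a disk of radius $\delta$ contains $O(1+\delta\sqrt r)$ solutions of $a_m(\lambda)=a$ in $r\mathcal K$. So only $O(r^{3/2}/\log r)$ solutions lie in the exceptional disks of $\mathcal D_{m,a}$. Integrate this count over $\log a$, which ranges in a rectangle of area $O(\log r)$, with Jacobian $O(1/r)$. Summing over $m$ gives an area $O(r^2/\log r)$.
\end{proof}

\subsection{Estimate of the moments}

\begin{proposition}\label{prop:res}
For $\lambda\in r\mathcal K$ outside a set of area $o(r^2)$, every $u\in D(\A)$ and every entire solution $v$ satisfy, with $f$ and $\phi$ as in \eqref{layer},
\[
|\langle\phi,v\rangle|\lesssim\exp\Bigl(\tfrac43\bigl((\Re\lambda)^{3/2}-\Re\lambda^{3/2}\bigr)\Bigr)\|f\|\,|v|_R .
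\]
\end{proposition}

\begin{proof}
Take $\lambda$ and $m$ as in Proposition~\ref{prop:M}. Let $\|f\|=|v|_R=1$ and $Y=\exp(\frac43(\Re\lambda)^{3/2})$, so that $r^{2m}\lesssim Y$. By \eqref{expand},
\[
v=\mathsf Ew+t,\qquad|w|\lesssim r^{-m},\quad\|t\|_X\lesssim r^{-5m}.
\]
By \eqref{free}, $|v_f|_R\lesssim Y$. So $v_f=\mathsf Ew_f+t_f$, with the same bounds multiplied by $Y$. Using \eqref{PP}, Proposition~\ref{prop:fact}(iii), and \eqref{expand} in both variables, we get
\[
\mathcal P=\mathsf E(1+\mathbf Q)\mathsf E^T+\mathcal T,\qquad\|\mathbf Q\|\le e^{-cr^{3/2}},\quad\|\mathcal T\|_{X'\to X}\lesssim r^{-3m}.
\]
Moreover $\|\mathsf E\|\lesssim r^m$.

Put $y=\mathsf E^T\varphi$, $b=w_f+(1+\mathbf Q)y$ and $\varphi_1=\varphi_0-B(t_f+\mathcal T\varphi)$. Equation \eqref{bdry} becomes $\varphi=\varphi_1-B\mathsf Eb$. Applying $\mathsf E^T$ gives
\[
\mathbf Mb=\mathsf E^T\varphi_1+w_f+\mathbf Qy .
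\]
Since $|y|\le2(|b|+|w_f|)$, the last term is absorbed, and
\[
|b|+|y|\lesssim r^m\|\varphi_1\|+r^{-m}Y,\qquad\|\varphi\|\lesssim r^{2m}\|\varphi_1\|+Y .
\]
Inserting this in the definition of $\varphi_1$ gives $\|\varphi_1\|\lesssim1+r^{-3m}Y\lesssim r^{-2m}Y$. Therefore $\langle\phi,v\rangle=w\cdot y+\langle\varphi,t\rangle$ is $\lesssim r^{-2m}Y\lesssim Y/|\alpha|$.
\end{proof}

Complex conjugation and the reflection $x_1\mapsto-x_1$ give the same estimate in $-\pi/3<\arg\lambda<0$. The exponent vanishes on the positive axis; this is what the next section exploits.

\section{Proof of the main theorem}\label{sec:proof}

As $\A^*$ is the conjugate of $\A$, it suffices to show that any $f\in L^2_\#$ orthogonal to all generalized eigenfunctions of $\A^*$ is zero. All Riesz projectors of $\A$ annihilate such an $f$, so $u(\lambda)=(\A-\lambda)^{-1}f$ is entire. By \eqref{det} and \eqref{resE}, it is a quotient of entire functions of order at most $9/2$. So it has order at most $9/2$. Let $\phi(\lambda)$ be the distribution \eqref{layer} of $u(\lambda)$.

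Fix $z_0\in\Omega_-$ and a harmonic polynomial $H$. Let $v_\lambda$ be the solution that coincides with $H$ on the lines $z=z_0$ and $\zeta=\bar z_0$. It is given by \eqref{Riemann}, with a path on these two lines. It is thus entire in $\lambda$, it is $O(e^{C\sqrt{|\lambda|}})$ on compact sets, and $|v_\lambda|_R\lesssim1$ when $|\lambda|\asymp r$. Choosing the path over $\overline\Omega_-$, we also get
\begin{equation}\label{Vek}
\|v_\lambda\|_{C^1(\overline\Omega_-)}\le Ce^{C\sqrt{|\lambda|}}\|H\|_{C^1(\overline\Omega_-)} .
\end{equation}
Consider the entire function
\begin{equation}\label{mu}
\mu(\lambda)=\langle\phi(\lambda),v_\lambda\rangle=-\int u(\lambda)\,[\Delta,\chi]v_\lambda-\int f\chi v_\lambda .
\end{equation}
By Lemma~\ref{lem:sector} and \eqref{Vek}, for $|\arg\lambda|\geq\theta_0$,
\begin{equation}\label{half}
|\mu(\lambda)|\le Ce^{C\sqrt{|\lambda|}}\|H\|_{C^1(\overline\Omega_-)},
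\end{equation}
with $C$ independent of $H$. We shall extend \eqref{half} to the whole plane.

\subsection{Minimal type}
Let $U=\log^+|\mu|$ and $\mathfrak m(r)=\max_{|\lambda|\le r}U$. We claim that
\begin{equation}\label{mintype}
\mathfrak m(r)=o(r^{3/2}).
\end{equation}
Suppose that $\ell=\limsup r^{-3/2}\mathfrak m(r)$ is positive. We choose $r_k\to\infty$ with $r_k^{-3/2}\mathfrak m(r_k)\to\ell$ and
\[
\mathfrak m(tr_k)\le2t^s\,\mathfrak m(r_k)\qquad(t\geq1),
\]
where $s=3/2$ if $\ell<\infty$ and $s=5$ if $\ell=\infty$. In the first case, any sequence realizing $\ell$ will do. In the second, take such a sequence $r_k'$ and let $r_k$ maximize $r^{-5}\mathfrak m(r)$ on $[r_k',\infty)$.

A subsequence of $U(r_k\,\cdot)/\mathfrak m(r_k)$ converges in $L^1_{\rm loc}$ to a subharmonic function $U_\infty$ with $0\le U_\infty\le2\max(1,|\lambda|)^s$. By Hartogs' lemma, $\max_{|\lambda|\le1}U_\infty\geq1$ \cite[Theorem 4.1.9]{Hor}. By \eqref{half}, $U_\infty=0$ for $|\arg\lambda|>\theta_0$. By Proposition~\ref{prop:res},
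\[
U_\infty(\lambda)\le\frac4{3\ell}\bigl((\Re\lambda)^{3/2}-\Re\lambda^{3/2}\bigr)
\]
almost everywhere in $|\arg\lambda|<\pi/3$. The mean value inequality extends this to every point of that sector.

If $\ell=\infty$, then $U_\infty$ vanishes outside two sectors of opening less than $\pi/5$. If $\ell<\infty$, it vanishes on the positive axis and in the closed left half-plane minus the origin, which leaves two sectors of opening $\pi/2<2\pi/3$. In both cases the Phragm\'en-Lindel\"of principle gives $U_\infty=0$, a contradiction.

\subsection{Analyticity in time}
Let $\Sigma=\{|\arg\lambda|<\theta_1\}$ with $\theta_0<\theta_1<\pi/2$, and orient $\partial\Sigma$ upwards. By Lemma~\ref{lem:sector} and Laplace inversion,
\begin{equation}\label{inv}
E(t)f=\frac1{2\pi i}\int_{\partial\Sigma}e^{-\lambda t}u(\lambda)\,d\lambda\quad\text{on }B(0,\rho_0),\qquad t>0 .
\end{equation}
Let $\hat\mu(t)$ be the same integral with $\mu$ in place of $u$. Replace the part of $\partial\Sigma$ where $\Re\lambda\le At^2$ by a vertical segment. Then \eqref{half} and \eqref{mintype} give $|\hat\mu(t)|\le e^{-At^3+o(t^3)}$ as $t\to+\infty$, for every $A$.

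On the other hand, write $v_\lambda=\sum\lambda^kv^{(k)}$. Then $v^{(k)}=O(C^k/k!^2)$ in $C^1$ on compact sets. The last term of \eqref{mu} has order at most $1/2$ and does not contribute to $\hat\mu$, so
\[
\hat\mu(t)=-\sum_k(-\partial_t)^k\int E(t)f\;[\Delta,\chi]v^{(k)} .
\]
By Lemma~\ref{lem:time} and Cauchy's inequalities, $\hat\mu$ is holomorphic and $O(e^{C|t|^3})$ for $|\arg(t-2)|\le\pi/6$. As a function of $(t-2)^3$, it has exponential type in a half-plane and decays faster than every exponential on the positive axis. By Carlson's theorem, $\hat\mu(t)=0$ for $t\geq2$.

It follows that
\[
\frac1{2\pi i}\int_{\partial\Sigma}\frac{e^{-2\lambda'}\mu(\lambda')}{\lambda'-\lambda}\,d\lambda'=e^{-2\lambda}\int_2^\infty e^{\lambda t}\hat\mu(t)\,dt=0
\]
for $\Re\lambda<0$. The Cauchy integral on the left then vanishes everywhere outside $\overline\Sigma$. By the jump relation, it equals $-e^{-2\lambda}\mu(\lambda)$ in $\Sigma$. So $\mu$ has order at most $1$. The opening of $\Sigma$ is less than $\pi$, and we apply the Phragm\'en-Lindel\"of principle to $e^{-C'\sqrt\lambda}\mu$ in $\Sigma$. This proves \eqref{half} for all $\lambda$, with a constant still independent of $H$.

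\subsection{Conclusion}
By Vekua's representation theorem \cite[Ch.~I]{Vek}, every solution $v\in C^\infty(\overline\Omega_-)$ comes from a harmonic function $H$ in $\Omega_-$ by the construction above. Formula \eqref{Riemann}, with a real path from $z_0$, recovers $H$ and gives $\|H\|_{C^1}\le Ce^{C\sqrt{|\lambda|}}\|v\|_{C^1}$. Harmonic polynomials approximate $H$ in $C^1(\overline\Omega_-)$. Hence, for all $\lambda$ and all such $v$,
\[
|\langle\phi(\lambda),v\rangle|\le Ce^{C\sqrt{|\lambda|}}\|v\|_{C^1(\overline\Omega_-)} .
\]

Let $\lambda$ lie outside a large half-strip $\{\Re\lambda\geq-C_0,\ |\Im\lambda|\le C_0\}$. In $\Omega_-$ the potential is bounded. The Dirichlet, Neumann and Robin problems there, with either sign of the Robin parameter, are therefore uniquely solvable, with polynomial bounds in all Sobolev norms. So the functional $\varphi$ of \eqref{varphi} is $O(e^{C\sqrt{|\lambda|}})$ in $H^{-2}(\Gamma)$. Now
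\[
\varphi=-\partial_\nu u_+\quad(D),\qquad\varphi=(\N_--\kappa)u_+\quad(N,R),\qquad\varphi=\N_-[u]\quad(T).
\]
In the last case $\partial_\nu u_\pm=\kappa[u]$, and $u_-$ is then determined by an interior Neumann problem. In all cases, the Cauchy data $(u_\pm,\partial_\nu u_\pm)$ are $O(e^{C\sqrt{|\lambda|}})$ in $H^{-2}(\Gamma)$ outside the half-strip.

These data are entire of finite order, so the Phragm\'en-Lindel\"of principle gives the same bound everywhere. Moving the contour in \eqref{inv} to the right, we see that the Cauchy data of $E(t)f$ vanish on both sides of $\Gamma$ for all $t>0$. The sets $\Omega_\pm$ are connected, so Holmgren's theorem gives $E(t)f=0$. Letting $t\to0$ yields $f=0$. This proves Theorem~\ref{th:main}.\qed

\section{Application to diffusion NMR}\label{sec:NMR}

In the free plane, every square integrable magnetization decays at least like $e^{-g^2t^3/12}$. One obstacle, however small, rules this out for every nonzero initial state. Let $\Pi_\lambda$ be the Riesz projector of an eigenvalue $\lambda$.

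\begin{corollary}
Under the assumptions of Theorem~\ref{th:main}, every nonzero $f\in L^2_\#$ satisfies
\[
\lim_{t\to\infty}\frac1t\log\|e^{-t\A^\#}f\|=-\min\{\Re\lambda:\Pi_\lambda f\neq0\}>-\infty .
\]
\end{corollary}

\begin{proof}
By Sec.~\ref{sec:sg}, the nonzero spectrum of $E(1)$ is discrete. Thus, for every $A$, $E(t)f$ equals the finite sum $\sum_{\Re\lambda\le A}E(t)\Pi_\lambda f$ up to $O(e^{-At})$. By Theorem~\ref{th:main}, some $\Pi_\lambda f$ is nonzero.
\end{proof}

Theorem~\ref{th:main} does not assert that the eigenfunctions form a basis. Its proof uses both the dimension and the connectedness of $\Gamma$, and we leave open the completeness for several obstacles and for $n\geq3$.

\appendix
\section{Factorization of the kernel $P$}

We prove Proposition~\ref{prop:fact}. Put $\hbar=\lambda^{-3/2}$, $s=-i\sqrt\lambda\,x$ and $s'=-i\sqrt\lambda\,y$, with $|x|,|y|\le2R$. Then $|\hbar s|+|\hbar s'|=o(1)$.

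\subsection{Reduction to a Gaussian integral}
The only nonzero Cauchy data of $P$ in both variables are $P$ and $\partial_{x_2}\partial_{y_2}P$ at $x_2=y_2=0$. They are constant multiples of
\[
\iint e^{(\lambda-ix)\tau-\tau^3/3}\,e^{(\lambda-iy)\tau'-\tau'^3/3}\,\frac{d\tau\,d\tau'}{(\tau+\tau')^\gamma},\qquad\tau,\tau'\in\sqrt\lambda+e^{-i\pi/6}\R,
\]
with $\gamma=\frac12$ and $\gamma=\frac32$ respectively. To check this, put $t=\tau+\tau'$ and compute the Gaussian integral in $\tau-\tau'$. Substitute $\tau=\sqrt\lambda(1+a)$ and $\tau'=\sqrt\lambda(1+b)$. The integral becomes $C_\gamma\alpha\lambda^{1/4-\gamma/2}e^{s+s'}K(s,s')$, where $K=\mathbb E\,G(1)$ and
\[
G(\varsigma)=\exp\Bigl(\varsigma\Bigl(sa+s'b-\frac{a^3+b^3}{3\hbar}\Bigr)\Bigr)\Bigl(1+\varsigma\frac{a+b}2\Bigr)^{-\gamma}.
\]
Here $\mathbb E$ is the normalized integral with weight $e^{-(a^2+b^2)/\hbar}$. On the contour, $a^3/\hbar$ is imaginary, $\Re(a^2/\hbar)\geq c|a^2/\hbar|$, and $|2+a+b|\geq c$.

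Integrating the Taylor series of $G$ term by term gives a formal series $K^{\rm f}$ in $\hbar$, with coefficients polynomial in $s,s'$. The term $\varsigma^{2k}$ yields the order $\hbar^k$, and odd terms yield zero. Let $[\,\cdot\,]_J$ denote truncation at order $\hbar^J$. Then
\begin{equation}\label{asp}
|K-[K^{\rm f}]_J|\le e^{-c/|\hbar|}.
\end{equation}
This is the usual analytic stationary phase argument \cite{Sj}. Take $\epsilon_1=\delta^{5/2}$ with $\delta$ small, and put $\eta=|a|+|b|$. If $\eta\le\delta$, then $|G(\varsigma)|\le e^{C\delta^3/|\hbar|}$ for $|\varsigma|\le2$, so the Taylor remainder is at most $4^{-J}e^{C\delta^3/|\hbar|}$. If $\eta\geq\delta$, then $|G(1)|\le Ce^{(|s|+|s'|)\eta}$. Cauchy's inequality on $|\varsigma|=(\delta/\eta)^3$ bounds the Taylor polynomial by $3J(\eta/\delta)^{6J}e^{C\delta^3/|\hbar|}$. The Gaussian weight makes both contributions exponentially small.

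\subsection{Formal factorization}
For independent $N\times N$ Hermitian matrices $A,B$ with weight $e^{-\Tr(A^2+B^2)/\hbar}$, define the formal series
\[
\mathcal Z_N(s)=\mathbb E\exp\Bigl(sA_{11}-\frac{\Tr(A^3+B^3)}{3\hbar}-\gamma'\Tr\log\Bigl(1+\frac{A+B}2\Bigr)\Bigr),\quad\gamma'=\gamma+N-1.
\]
For $\gamma=1$ this is a case of the Cauchy two-matrix model of Bertola, Gekhtman and Szmigielski \cite{BGS}. We use two identities, in which $\Delta$ is the Vandermonde determinant, $a,b$ are diagonal matrices and $dU$ is Haar measure on $U(N)$:
\begin{gather*}
\frac{\det\bigl[(1+\frac{a_k+b_l}2)^{-\gamma}\bigr]}{\Delta(a)\Delta(b)}=\prod_{j<N}\frac{(\gamma)_j}{4^jj!}\int\det\Bigl(1+\frac{a+UbU^*}2\Bigr)^{-\gamma'}dU,\\
\frac{\det[1,a_k,\dots,a_k^{N-2},e^{sa_k}]}{\Delta(a)}=\frac{s^{N-1}}{(N-1)!}\int e^{s(UaU^*)_{11}}dU .
\end{gather*}
The first is a form of the Gross-Richards formula \cite{GR}. It follows from $\det Y^{-\gamma'}=C\int_{S>0}e^{-\Tr SY}\det S^{\gamma-1}dS$, two uses of the Harish-Chandra-Itzykson-Zuber integral, and Andr\'eief's identity. Its constant is found at $a=b=0$. The second is the Hermite-Genocchi formula.

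By Andr\'eief's identity and the first formula, the leading $N\times N$ minor of the Taylor matrix of $K^{\rm f}$ in $(s,s')$ is
\[
\mathcal Z_N(0)\prod_{j<N}\frac{(\gamma)_j}{j!}\Bigl(\frac\hbar4\Bigr)^{2j}.
\]
These minors are nonzero, so Gaussian elimination applies to this symmetric matrix. The second formula evaluates the bordered minors that give the triangular factor. The result is
\begin{equation}\label{LU}
K^{\rm f}=\sum_{j\geq0}\frac{(\gamma)_j}{j!}\Bigl(\frac{\hbar^2ss'}{16}\Bigr)^j\exp\bigl(\ell_j+\psi_j(s)+\psi_j(s')\bigr),
\end{equation}
where $\ell_j=\log(\mathcal Z_{j+1}(0)/\mathcal Z_j(0))$ and $\psi_j(s)=\log(\mathcal Z_{j+1}(s)/\mathcal Z_{j+1}(0))$.

\subsection{Bounds on the coefficients}

\begin{lemma}
The coefficient of $\hbar^ks^q$ in $\log\mathcal Z_N(s)$ vanishes unless $k\geq1$ and $q\le k+1$. It is a polynomial in $(N,\gamma')$ of degree at most $d$, where $d=k+2$ if $q=0$ and $d=k+1-q$ if $q\geq1$. For complex $|N|,|\gamma'|\le N_0$, it is bounded by $C^k(N_0+k)^d$.
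\end{lemma}

\begin{proof}
By Wick's theorem, $\log\mathcal Z_N$ is a sum over connected ribbon graphs with edges of two colors \cite{LZ}. An edge has weight $\hbar/2$. There are $v_3$ cubic vertices of weight $-1/\hbar$, $v'$ vertices of weight at most $|\gamma'|$, and $q$ leaves of weight $s$. A face has weight $1$ if it contains one of these leaves, and $N$ otherwise.

If there are $e$ edges, the order is $k=e-v_3\geq e/3$. The number $l$ of independent cycles satisfies $q+v'+l=k+1$. Choose a root and a spanning tree. There are at most $C^e$ plane trees with $2l$ additional half-edges, colors and vertex types. Contracting the tree preserves the faces and leaves a one-vertex map, which has at most $l+1$ faces. For an integer $N_0\geq1$, the Harer-Zagier formula \cite{LZ} gives the sum of $N_0^{\#{\rm faces}}$ over all pairings of the half-edges:
\[
(2l-1)!!\sum_j2^j\binom lj\binom{N_0}{j+1}\le C^lN_0(N_0+l)^l .
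\]
If $q\geq1$, at least one face has weight $1$, which removes a factor $N_0$.
\end{proof}

Let $\hat\ell_j=[\ell_j]_J$ and $\hat\psi_j=[\psi_j]_J$, for $j\le J$. If $\epsilon_1$ is small, the lemma bounds these sums by geometric series, even when $\hbar$ is replaced by any $\hbar'$ with $|\hbar'|\le2|\hbar|$. We estimate differences in $j$ or $\gamma$ by Cauchy's inequality in $(N,\gamma')$; each difference gains a factor $(j+k)^{-1}$. This gives
\begin{equation}\label{ellpsi}
\hat\ell_j=O(|\hbar|(j+1)^2),\qquad\hat\psi_j(s)=\hat\psi_j'(0)s+O(|\hbar s^2|),\qquad\hat\psi_j'(0)=O(|\hbar|(j+1)).
\end{equation}
A unit change of $j$ or $\gamma$ changes $\hat\ell_j$ by $O(|\hbar|(j+1))=O(1)$, and $\hat\psi_j$ by $O(|\hbar s|)=o(1)$.

\subsection{End of the proof}
Let $\widehat K$ be the sum \eqref{LU} restricted to $j\le J$, with $\hat\ell_j,\hat\psi_j$ in place of $\ell_j,\psi_j$. For fixed $s,s'$ it is an entire function of $\hbar'$, with the same Taylor coefficients as $K^{\rm f}$ up to order $J$. By \eqref{ellpsi}, for $|\hbar'|\le2|\hbar|$,
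\[
|\widehat K|\le Ce^{C(|s|+|s'|)}\sum_j(C|\hbar^2ss'|)^j\lesssim1 .
\]
Hence $|\widehat K-[K^{\rm f}]_J|\lesssim2^{-J}$ at $\hbar'=\hbar$. With \eqref{asp} we obtain $|K-\widehat K|\le e^{-cr^{3/2}}$.

For $\gamma=\frac12$ let $p=(j,+)$, and for $\gamma=\frac32$ let $p=(j+1,-)$. Put $\omega_p(x)=\exp(s+\hat\psi_j(s))$. Matching the Cauchy data of $P$ with those of $\sum\Lambda_pe_p\otimes e_p$ gives, with nonzero numerical constants $C_\pm$,
\[
\Lambda_{(j,+)}=C_+\alpha\,\frac{(1/2)_j}{j!}\frac{e^{\hat\ell_j}}{(-16\lambda^2)^j},\qquad
\Lambda_{(j+1,-)}=\frac{C_-\alpha}{\sqrt\lambda\,(j+1)^2}\frac{(3/2)_j}{j!}\frac{e^{\hat\ell_j}}{(-16\lambda^2)^j},
\]
where each $\hat\ell_j$ is taken for the corresponding $\gamma$. Statements (i) and (ii) follow from \eqref{ellpsi}, the difference bounds after it, and $(\gamma)_j/j!\asymp(j+1)^{\gamma-1}$. Statement (iii) follows from the bound on $K-\widehat K$ and \eqref{Riemann}.\qed

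\end{document}
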